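\documentclass[leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\bbC{{\mathbb C}}
\def\bbR{{\mathbb R}}
\def\bbZ{{\mathbb Z}}
\def\calC{{\mathcal C}}
\def\calO{{\mathcal O}}
\def\rmd{{\mathrm d}}
\def\eps{\varepsilon}
\def\Ci{C_{\mathrm i}}
\def\Cl{C_{\mathrm l}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title{A short justification of the discrete $p$-Schr\"odinger
approximation for Newton's cradle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider chains of oscillators with fully nonlinear coupling, such as
Newton's cradle. Bid\'egaray-Fesquet, Dumas and James proved that their small
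oscillations follow a discrete $p$-Schr\"odinger equation over long times.
We give a short proof of this theorem, with the same hypotheses, error bounds
and time scales, the logarithmic scale included.
The change of the error over one period is written as a single double integral.
An induction on periods then gives both the existence of the solution and the
error bound. No corrector, averaging lemma or continuation argument is needed.
\end{abstract}

\section{Introduction}

In Newton's cradle, identical pendula hang in a row and push on one another
when their beads touch. The displacement $x_n$ of bead number $n$ obeys
\begin{equation}
\label{cradle}
\ddot x_n+\Phi'(x_n)=V'(x_{n+1}-x_n)-V'(x_n-x_{n-1}),\quad n\in\bbZ .
\end{equation}
Here $\Phi(\xi)=\frac12\xi^2+\calO(\xi^4)$ accounts for gravity, and Hertz's
contact law gives $V(\xi)=\frac{k}{\alpha+1}\max(-\xi,0)^{\alpha+1}$ with
$\alpha=3/2$ \cite{HDWM}. The coupling has no linear part, so oscillations of
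small size $\eps$ are almost $2\pi$-periodic, and their envelope evolves on the
time scale $\eps^{1-\alpha}$. James \cite{James} derived formally for this
envelope the discrete $p$-Schr\"odinger (DpS) equation
\begin{equation}
\label{dps}
i\,\partial_\tau a=\omega_0\,\Delta_{\alpha+1}a,
\end{equation}
where $\omega_0$ is a constant and
$$
(\Delta_{\alpha+1}a)_n=|a_{n+1}-a_n|^{\alpha-1}(a_{n+1}-a_n)
-|a_n-a_{n-1}|^{\alpha-1}(a_n-a_{n-1}).
$$
Numerical comparisons of the two models can be found in \cite{James,JKC}.

The approximation was justified by Bid\'egaray-Fesquet, Dumas and James
\cite{BDJ}. For the above potentials, their main theorem says that
$\sqrt2\,\eps\re[a(\eps^{\alpha-1}t)e^{it}]$ describes solutions of
\eqref{cradle} within $\calO(\eps^\alpha)$ up to times $T\eps^{1-\alpha}$, in
every space $\ell_p$. When $a$ is bounded for all positive times, they reach
times of order $|\ln\eps|\,\eps^{1-\alpha}$ with a somewhat larger error.
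Their theorem has since been applied to resonant granular chains \cite{LJKV}.

The purpose of this paper is to prove both statements more simply, for the
whole class of potentials of \cite{BDJ} (theorems \ref{th:main} and
\ref{th:log} below). They are two special cases of one explicit inequality,
proposition \ref{prop}, which is proved by a short induction. Apart from
calculus, its proof uses only the Picard--Lindel\"of theorem.

Let us compare this with earlier arguments. The proof in \cite{BDJ}, the only
one we have found in the literature, solves the linearized equation in a space
of periodic functions and builds a corrector. It then differentiates the
corrector to bound a residual, applies Gronwall's lemma inside a continuation
argument, and finally removes the corrector. The energy and normal form methods
developed in \cite{PPP} for Klein--Gordon chains also rest on a corrector or on
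a near-identity transformation.

A more demanding point of comparison is classical first-order averaging, which
applies to \eqref{cradle} in van der Pol's rotating coordinates. The simplest
treatment we know goes back to Besjes \cite{Besjes}; see
\cite[section 2.8]{SVM} and \cite{DEV}, and also \cite{Artstein,JKW} for related
arguments without near-identity transformations. It has three stages.
A lemma bounds the time integral of the zero-mean part of the vector field,
by cutting time into periods and freezing the solution on each of them.
Gronwall's lemma turns this into an error bound. A continuation or cut-off
argument then shows that the solution stays where the estimates are valid.

Our induction replaces these three stages. It rests on identity
\eqref{double}, which compares the exact and averaged solutions directly over
one period, without splitting the vector field into its mean and an oscillating
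part. The rotating coordinates and the cancellation over a period are those of
classical averaging. Sampling once per period is the idea of Minorsky's
stroboscopic method \cite{Minorsky}, and the resulting recursion is the usual
one for one-step numerical schemes \cite{HNW}. What we contribute is this
arrangement of the proof, and we claim no new averaging principle.

Section \ref{sec:eq} describes the model and the rotating coordinates, and
states the error bounds. These are proved in section \ref{sec:proof}.
Section \ref{sec:concl} comments on the scope of the argument, and the appendix
evaluates the integral that produces $\omega_0$.

\section{\label{sec:eq}Dynamical equations and averaging}

\subsection{\label{sec:model}Lattice model}

We work under the hypotheses of \cite{BDJ}. Fix $\alpha>1$, $\beta,\gamma>0$
and $k_-,k_+\in\bbR$. The potentials are $V=V_\alpha+W$ and
$\Phi(\xi)=\frac12\xi^2+\phi(\xi)$, where
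$$
V_\alpha(\xi)=\frac{k_\pm}{\alpha+1}\,|\xi|^{\alpha+1}
\quad\text{for }\pm\xi\geq0,
$$
and where $W,\phi\in\calC^2(\bbR,\bbR)$ satisfy $W'(0)=\phi'(0)=0$ and
\begin{equation}
\label{hyp}
W''(\xi)=\calO(|\xi|^{\alpha-1+\beta}),\quad
\phi''(\xi)=\calO(|\xi|^{\alpha-1+\gamma})\quad\text{as }\xi\to0 .
\end{equation}
All constants below may depend on these data. We put
$$
\eta=\min(\alpha-1,\beta,\gamma),\qquad
\omega_0=(k_-+k_+)\,2^{\frac{\alpha-3}{2}}\,
\frac{\alpha\,\Gamma(\frac\alpha2)}
{\sqrt\pi\,(\alpha+1)\,\Gamma(\frac{\alpha+1}2)} .
$$

Let $p\in[1,\infty]$. We write $\ell_p$ for the usual space of sequences indexed
by $\bbZ$, real for displacements and velocities and complex for amplitudes.
Scalar functions act on sequences term by term. The operators
$(\delta^+x)_n=x_{n+1}-x_n$ and $(\delta^-x)_n=x_n-x_{n-1}$ have norm at most
$2$. Equation \eqref{cradle} becomes
\begin{equation}
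\label{lattice}
\ddot x+x=F(x),\qquad F(x)=\delta^+V'(\delta^-x)-\phi'(x),
\end{equation}
and the leading part of the force is
$F_\alpha(x)=\delta^+V_\alpha'(\delta^-x)$.
Since $\|x\|_\infty\leq\|x\|_p$, the mean value theorem shows that $F$ and
$F_\alpha$ map $\ell_p$ to itself and are Lipschitz on bounded sets.
In particular, a solution is determined by its initial state.
The state $X=(x,\dot x)\in\ell_p^2$ is measured by the norm of \cite{BDJ},
which can be written $\|(x,y)\|_p=\|x-iy\|_p$.

\subsection{\label{sec:rot}Rotating coordinates and amplitude equation}

Set $u=e^{-it}(x-i\dot x)$. Then \eqref{lattice} is equivalent to
\begin{equation}
\label{equ}
\dot u(t)=g(t,u(t)),\qquad g(t,v)=-ie^{-it}F\big(\re(e^{it}v)\big).
\end{equation}
Define $g_\alpha$ in the same way from $F_\alpha$. Both maps are continuous,
$2\pi$-periodic in $t$, and Lipschitz in $v$ on bounded sets, uniformly in $t$.
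The DpS equation comes from the mean value of $g_\alpha$: for $a\in\ell_p$ and
any interval $I$ of length $2\pi$, the computation in the appendix gives
\begin{equation}
\label{mean}
\frac1{2\pi}\int_I g_\alpha(s,\sqrt2\,a)\,\rmd s
=-i\sqrt2\,\omega_0\,\Delta_{\alpha+1}a .
\end{equation}
By a solution of \eqref{dps} we mean a $\calC^1$ solution with values in
$\ell_p$. If $A$ is one, then $w=\sqrt2\,A$ satisfies
\begin{equation}
\label{eqw}
\dot w(t)=\frac1{2\pi}\int_I g_\alpha(s,w(t))\,\rmd s .
\end{equation}
The approximate state attached to $A$ is
$$
X_A(t)=\sqrt2\,\big(\re(A(t)e^{it}),\,-\im(A(t)e^{it})\big),
$$
and by the definition of the norm,
\begin{equation}
\label{isom}
\|X_A(t)\|_p=\|w(t)\|_p,\qquad \|X(t)-X_A(t)\|_p=\|u(t)-w(t)\|_p .
\end{equation}
Finally, if $a$ solves \eqref{dps} and $\eps>0$, then by homogeneity so does
$A(t)=\eps\,a(\eps^{\alpha-1}t)$. In this case we denote $X_A$ by $X_a^\eps$.
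This is the Ansatz of \cite{BDJ}.

\subsection{\label{sec:thms}Error bounds and an application}

From now on, $X$ is the solution of \eqref{lattice} with initial state
$X^0\in\ell_p^2$.

\subsubsection{Times of order $\eps^{1-\alpha}$}

The main theorem is the following \cite[theorem 2.15]{BDJ}.

\begin{Theorem}
\label{th:main}
Given $\Ci,T>0$, one can find continuous functions $\eps_T(N)>0$ and
$C_T(N)\geq\Ci$ of $N\geq0$, respectively non-increasing and non-decreasing,
with the following property. Let $a$ solve \eqref{dps} on $[0,T]$ and put
$N=\sup_{[0,T]}\|a\|_p$. If $0<\eps\leq\eps_T(N)$ and
$\|X^0-X_a^\eps(0)\|_p\leq\Ci\,\eps^{1+\eta}$, then $X(t)$ exists and
$$
\|X(t)-X_a^\eps(t)\|_p\leq C_T(N)\,\eps^{1+\eta}
\quad\text{for }0\leq t\leq T\eps^{1-\alpha}.
$$
\end{Theorem}

\subsubsection{Times of order $|\ln\eps|\,\eps^{1-\alpha}$}

For a bounded global envelope, the time interval can be lengthened
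\cite[theorem 2.20]{BDJ}.

\begin{Theorem}
\label{th:log}
Let $\Ci>0$ and $0<\mu<\eta$. There are positive constants
$\eps_0(\mu,\Ci,N)$, $\Cl(\Ci,N)$ and a positive continuous non-increasing
function $\nu(N)$ with the following property. Let $a$ solve \eqref{dps} on
$[0,\infty)$, with $N=\sup_{[0,\infty)}\|a\|_p<\infty$. If $0<\eps\leq\eps_0$
and $\|X^0-X_a^\eps(0)\|_p\leq\Ci\,|\ln\eps|\,\eps^{1+\eta}$, then $X(t)$
exists and
$$
\|X(t)-X_a^\eps(t)\|_p\leq\Cl\,|\ln\eps|\,\eps^{1+\eta-\mu}
\quad\text{for }0\leq t\leq\mu\,\nu\,|\ln\eps|\,\eps^{1-\alpha}.
$$
\end{Theorem}

\subsubsection{Arbitrary small initial data}

The two theorems apply to all small data \cite[theorems 2.19 and 2.21]{BDJ}.
We include this deduction, which follows \cite{BDJ}, for completeness.
It is not used in section \ref{sec:proof}.

\begin{Corollary}
For $X^*=(x^*,y^*)\in\ell_p^2\setminus\{0\}$, put $\eps=\|X^*\|_p$ and let $a$
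solve \eqref{dps} with $a(0)=(x^*-iy^*)/(\sqrt2\,\eps)$, so that
$X_a^\eps(0)=X^*$. There is $T_{\mathrm m}\in(0,\infty]$, infinite when
$p\leq\alpha+1$, such that theorem \ref{th:main} applies to $a$ for every
$T<T_{\mathrm m}$. When $p=2$, theorem \ref{th:log} applies too.
The time $T_{\mathrm m}$ and all the constants can be chosen independently of
$X^*$.
\end{Corollary}

\begin{proof}
We have $\|a(0)\|_p=1/\sqrt2$, and we need a bound on $N$ that does not depend
on $X^*$. As $\Delta_{\alpha+1}$ is Lipschitz on bounded sets, the
Picard--Lindel\"of theorem provides one on a fixed interval.
If $p\leq\alpha+1$, a summation by parts, justified by H\"older's inequality,
gives
$$
\partial_\tau\|\delta^-a\|_{\alpha+1}^{\alpha+1}
=-(\alpha+1)\re\sum_n\overline{(\Delta_{\alpha+1}a)_n}\,\partial_\tau a_n=0 .
$$
Thus $\|\delta^-a\|_\infty\leq\|\delta^-a(0)\|_{\alpha+1}\leq\sqrt2$, and
$\|\partial_\tau a\|_p\leq\lambda\|a\|_p$ with
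$\lambda=2^{(\alpha+3)/2}|\omega_0|$. Hence $a$ is global and
$\|a(\tau)\|_p\leq e^{\lambda\tau}$ for $\tau\geq0$. If $p=2$, then also
$\partial_\tau\|a\|_2^2
=2\re\big(i\omega_0\|\delta^-a\|_{\alpha+1}^{\alpha+1}\big)=0$,
so that $N=1/\sqrt2$ on $[0,\infty)$.
\end{proof}

\section{\label{sec:proof}Error bounds via induction on periods}

In this section $\|\cdot\|$ stands for $\|\cdot\|_p$. We use the
Picard--Lindel\"of theorem in the following form \cite[chapter 3]{Zeidler}.
Let $B$ be the closed ball of center $v_0$ and radius $r$ in a Banach space.
Let $h(t,v)$ be a continuous vector field on $\bbR\times B$, Lipschitz in $v$
uniformly in $t$, with $\|h\|\leq M$. If $L>0$ and $LM<r$, then the problem
$\dot v=h(t,v)$, $v(t_0)=v_0$ has a unique solution on $[t_0,t_0+L]$ with values
in $B$.

\subsection{Estimate of the forces}

\begin{Lemma}
\label{lem}
There is $K>0$, independent of $p$, such that for $0<r\leq1$, $s\in\bbR$ and
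$\|v\|,\|\tilde v\|\leq3r$,
\begin{gather}
\label{size}
\|g(s,v)\|\leq Kr^\alpha,\qquad \|g_\alpha(s,v)\|\leq Kr^\alpha,\\
\label{lip}
\|g(s,v)-g_\alpha(s,\tilde v)\|
\leq Kr^{\alpha-1}\big(\|v-\tilde v\|+r^{1+\eta}\big).
\end{gather}
\end{Lemma}

\begin{proof}
By \eqref{hyp} and continuity, there is $c>0$ such that for $0<r\leq1$ and
$|\xi|\leq6r$,
$$
|V_\alpha''(\xi)|\leq c\,r^{\alpha-1},\qquad
|W''(\xi)|+|\phi''(\xi)|\leq c\,r^{\alpha-1+\eta}.
$$
The sequences $x=\re(e^{is}v)$ and $\tilde x=\re(e^{is}\tilde v)$ have norm at
most $3r$, and $\|x-\tilde x\|\leq\|v-\tilde v\|$. The mean value theorem,
applied term by term, gives
\begin{gather*}
\|F_\alpha(x)-F_\alpha(\tilde x)\|\leq4c\,r^{\alpha-1}\|v-\tilde v\|,\\
\|F(x)-F_\alpha(x)\|=\|\delta^+W'(\delta^-x)-\phi'(x)\|
\leq5c\,r^{\alpha-1+\eta}\|x\|\leq15c\,r^{\alpha+\eta}.
\end{gather*}
With $K=27c$, these two bounds imply \eqref{lip}, and also \eqref{size} on
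taking $\tilde v=0$.
\end{proof}

\subsection{Estimate of the error}

\begin{Proposition}
\label{prop}
Put $C=4\pi K+1$. Let $A$ solve \eqref{dps} on $[0,t_*]$, let $r>0$ be an upper
bound for $\|X_A\|$ on this interval, and define
$$
E(t)=\big(\|X^0-X_A(0)\|+Cr^{1+\eta}\big)\exp\big(Cr^{\alpha-1}t\big).
$$
If $E(t_*)\leq r$, then $X(t)$ exists and $\|X(t)-X_A(t)\|\leq E(t)$ for
$0\leq t\leq t_*$.
\end{Proposition}

\begin{proof}
Take $u$ and $w$ as in section \ref{sec:rot}. By \eqref{isom}, the error is
$d(t)=\|u(t)-w(t)\|$, and $\|w\|\leq r$. Put $b=Cr^{1+\eta}$.
Since $b\leq E(t_*)\leq r$, we have $r\leq1$. As $1+\eta\leq\alpha$, it follows
that
\begin{equation}
\label{small}
4\pi Kr^\alpha+r^{1+\eta}\leq b\leq r .
\end{equation}
We show by induction that for each $t_j=2\pi j\leq t_*$, the solution $u$
exists on $[0,t_j]$ and
\begin{equation}
\label{ind}
d(t_j)+b\leq E(t_j).
\end{equation}
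This is an equality for $j=0$. Assume it for some $j$, and let
$I=[t_j,t_{j+1}]$.

We have $d(t_j)\leq E(t_*)\leq r$, so $\|u(t_j)\|\leq2r$. By \eqref{size} and
\eqref{small}, the Picard--Lindel\"of theorem in the ball of center $u(t_j)$ and
radius $r$ extends $u$ to $I$, with $\|u\|\leq3r$ there. By \eqref{equ},
\eqref{eqw} and \eqref{size}, both $u$ and $w$ move with speed at most
$Kr^\alpha$. Therefore
\begin{equation}
\label{near}
\|u(s)-w(\sigma)\|\leq d(t_j)+4\pi Kr^\alpha
\quad\text{for }s,\sigma\in I\cap[0,t_*].
\end{equation}
If $t_{j+1}\leq t_*$, integrating \eqref{equ} and \eqref{eqw} over $I$ gives
\begin{equation}
\label{double}
\Big[u-w\Big]_{t_j}^{t_{j+1}}
=\frac1{2\pi}\iint_{I\times I}
\big(g(s,u(s))-g_\alpha(s,w(\sigma))\big)\,\rmd s\,\rmd\sigma .
\end{equation}
By \eqref{lip}, \eqref{near} and \eqref{small}, the integrand has norm at most
$Kr^{\alpha-1}(d(t_j)+b)$. Hence
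$$
d(t_{j+1})+b\leq\big(1+2\pi Kr^{\alpha-1}\big)\big(d(t_j)+b\big)
\leq e^{2\pi Cr^{\alpha-1}}E(t_j)=E(t_{j+1}),
$$
and the induction is complete.

Every $t\in[0,t_*]$ lies in one of the intervals $I$ just considered.
Taking $s=\sigma=t$ in \eqref{near} gives
$d(t)\leq d(t_j)+b\leq E(t_j)\leq E(t)$.
\end{proof}

\subsection{Proof of theorems \ref{th:main} and \ref{th:log}}

Put $R=1+\sqrt2\,N$. We apply proposition \ref{prop} with
$A(t)=\eps\,a(\eps^{\alpha-1}t)$ and $r=R\eps$, so that
$$
E(t)=\big(\|X^0-X_a^\eps(0)\|+CR^{1+\eta}\eps^{1+\eta}\big)
\exp\big(CR^{\alpha-1}\eps^{\alpha-1}t\big).
$$
Since $E$ increases and $\eps\leq r$, it is enough to check that $E(t_*)$ is at
most the claimed error, and that the latter is at most $\eps$.

For theorem \ref{th:main}, take $t_*=T\eps^{1-\alpha}$ and
$$
C_T(N)=\big(\Ci+CR^{1+\eta}\big)\,e^{CR^{\alpha-1}T},\qquad
\eps_T(N)=C_T(N)^{-1/\eta}.
$$
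These functions are continuous and monotone as required, and
$E(t_*)\leq C_T(N)\,\eps^{1+\eta}\leq\eps$ for $\eps\leq\eps_T(N)$.

For theorem \ref{th:log}, take
$t_*=\mu\,\nu\,|\ln\eps|\,\eps^{1-\alpha}$ and
$$
\nu(N)=\frac1{CR^{\alpha-1}},\qquad \Cl=\Ci+CR^{1+\eta}.
$$
As $\mu<\eta$, we can choose $\eps_0\leq1/e$ so that
$\Cl\,|\ln\eps|\,\eps^{\eta-\mu}\leq1$ on $(0,\eps_0]$. For such $\eps$, we have
$|\ln\eps|\geq1$ and the exponential in $E(t_*)$ equals $\eps^{-\mu}$. Thus
$E(t_*)\leq\Cl\,|\ln\eps|\,\eps^{1+\eta-\mu}\leq\eps$. \qed

\section{\label{sec:concl}Conclusion}

The error bounds of \cite{BDJ} on both time scales follow from one estimate over
a single period, with explicit constants that do not depend on $p$.

The coupling enters the proof only through its local Lipschitz property, the
mean value \eqref{mean} and lemma \ref{lem}. For instance, one may weight the
contacts by a bounded real sequence $\kappa$, and replace
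$\delta^+V'(\delta^-x)$ by $\delta^+(\kappa V'(\delta^-x))$. Then $K$ is
multiplied by $\max(1,\|\kappa\|_\infty)$, and theorems \ref{th:main} and
\ref{th:log} hold with $\delta^+(\kappa\,|\delta^-a|^{\alpha-1}\delta^-a)$ in
place of $\Delta_{\alpha+1}a$. On the other hand, the argument needs a common
period for the linear oscillators, and it gives only the leading term of the
solution.

\appendix
\section*{Appendix. Mean value of the leading force}

We check \eqref{mean} by the computation of \cite{James,BDJ}.
The integral can be taken term by term, and $\delta^\pm$ commute with real
parts. It therefore suffices to prove that, for $\zeta\in\bbC$,
$$
\frac1{2\pi}\int_I e^{-is}\,V_\alpha'\big(\sqrt2\re(\zeta e^{is})\big)\,\rmd s
=\sqrt2\,\omega_0\,|\zeta|^{\alpha-1}\zeta .
$$
This is clear for $\zeta=0$. Otherwise, shift $s$ by $\arg\zeta$ and use
periodicity and the homogeneity of $V_\alpha'$. The left side becomes
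$m\,|\zeta|^{\alpha-1}\zeta$, where
$$
m=\frac{2^{\alpha/2}}{2\pi}\int_{-\pi}^{\pi}e^{-is}\,V_\alpha'(\cos s)\,\rmd s
=\frac{2^{\alpha/2}}{\pi}\,(k_-+k_+)\int_0^{\pi/2}(\cos s)^{\alpha+1}\,\rmd s .
$$
The second equality holds because the imaginary part of the integrand is odd and
$\xi V_\alpha'(\xi)=k_\pm|\xi|^{\alpha+1}$ for $\pm\xi\geq0$.
Euler's Beta integral gives
$$
\int_0^{\pi/2}(\cos s)^{\alpha+1}\,\rmd s
=\frac{\sqrt\pi\;\Gamma(\frac\alpha2+1)}{2\,\Gamma(\frac{\alpha+1}2+1)}
=\frac{\sqrt\pi\,\alpha\,\Gamma(\frac\alpha2)}
{2\,(\alpha+1)\,\Gamma(\frac{\alpha+1}2)},
$$
and hence $m=\sqrt2\,\omega_0$.

\end{document}
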